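\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\ol#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\Fr{Fra\"{\i}ss\'e\ }
\def\C{\mathscr{C}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Self{Self}
\DeclareMathOperator\Fl{Flim}

\title{A short proof of a universality theorem for\\ endomorphism monoids of \Fr limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dolinka and Ma\v sulovi\'c gave conditions under which the endomorphism monoid of a \Fr limit contains that of each of
its substructures. We prove their theorem by building the limit as a single chain in which every extension problem is
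solved exactly once. An endomorphism of the initial structure then has a unique extension respecting the chosen
solutions, and uniqueness forces these extensions to compose correctly. We also recover the part of the theorem
concerning the intermediate structure $A^\star$, and determine where its rigidity hypothesis is needed.

\medskip

\noindent{\it Keywords:} endomorphism monoid; \Fr limit; pushout; small object argument

\medskip

\noindent 2020 {\it Mathematics subject classification:} Primary 20M20; Secondary 03C15, 08A35, 18A30
\end{abstract}

\section*{Introduction}

A \emph{\Fr class} is an isomorphism-closed class $\C$ of finitely generated structures in a countable signature which
has countably many isomorphism types, contains the finitely generated substructures of its members, and has the joint
embedding property (JEP) and the amalgamation property (AP). Its \emph{\Fr limit} $F=\Fl(\C)$ is the unique countable
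ultrahomogeneous structure whose finitely generated substructures are, up to isomorphism, the members of $\C$
\cite{H}. The limit contains a copy of every countable structure $A$ whose finitely generated substructures lie in
$\C$, and one may ask whether $\End(F)$ likewise contains a copy of $\End(A)$. For a suitable $A$ this often places
every countable semigroup inside $\End(F)$, as happens for the random graph \cite{BDD} and the generic poset \cite{D}.

Dolinka and Ma\v sulovi\'c \cite[Theorem 2.1]{DM} gave a positive answer under two conditions on pushouts and one
rigidity condition. They form a free sum $A^\star$ of one-point extensions, one of each isomorphism type, embed
$\End(A)$ into $\End(A^\star)$, and reach $F$ through the tower $A\leq A^\star\leq A^{\star\star}\leq\cdots$.
Kubi\'s and Ma\v sulovi\'c \cite[Sections 2.2 and 3.2]{KM} later obtained the conclusion about $F$, without rigidity,
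from their theory of Kat\v etov functors. There one constructs a functor on finitely generated structures, extends it
to countable ones by a Kan extension, and passes to its infinite power.

The proof given here attaches one-point extensions along \emph{all homomorphisms} of their bases, injective or not,
and never asks whether two of the results are isomorphic. An endomorphism acts on the attaching maps simply by
composition. Consequently one chain and one recursion give the embedding into $\End(F)$: there are no isomorphism
types to match, no pushouts to compare, and no functor to extend or iterate. The device comes from homotopy theory. It
is Garner's refinement \cite{Ga} of Quillen's small object argument \cite{Q}, in the form used by Nikolaus
\cite[Section 2.1]{N} and abstracted by Bourke \cite{B}. Those constructions take place in cocomplete categories,
which ours need not be. Our observation is that the hypotheses of \cite{DM} let the construction run one pushout at a
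time, and that its outcome is the \Fr limit.

Section 1 contains the definitions and the only lemma. In Section 2 we prove the whole theorem, including the
assertion about $A^\star$; for that assertion we retain the maps of \cite{DM} and characterize them by a uniqueness
property. The proof quotes only \Fr\unskip's characterization of the limit and elementary facts about pushouts.
Section 3, on which the proof does not depend, deals with classes in which rigidity fails.

\section{Preliminaries: pushouts, attachments, free sums}

Fix a \Fr class $\C$. We write $\ol\C$ for the category of countable structures whose finitely generated substructures
lie in $\C$, with all homomorphisms as morphisms. It is closed under unions of countable chains. Maps are composed from
right to left, $B\leq C$ means that $B$ is a substructure of $C$, and a map is \emph{over} $B$ if it fixes $B$
pointwise. We call $C$ a \emph{one-point extension} of $B$ if $C=\langle B\cup\{x\}\rangle$ for some $x\notin B$.

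We use the following standard criterion \cite[Section 6.1]{H}.
\begin{itemize}
\item[(F)] Let $U\in\ol\C$. If for every one-point extension $B\leq C$ in $\C$ each embedding $B\to U$ extends to an
embedding $C\to U$, then $U\cong\Fl(\C)$.
\end{itemize}
(Adding generators one at a time gives the same property for all $B\leq C$ in $\C$, and then the JEP shows that every
member of $\C$ embeds into $U$. So $U$ is weakly homogeneous with age $\C$.)

A commutative square
$$
\xymatrix{C \ar[r]^{g} & P\\ B \ar[u]^{i} \ar[r]_{b} & X \ar[u]_{j}}
$$
in $\ol\C$ is a \emph{pushout} if, for all $Q\in\ol\C$ and all homomorphisms $\alpha:X\to Q$ and $\beta:C\to Q$ with
$\alpha b=\beta i$, exactly one homomorphism $\theta:P\to Q$ satisfies $\theta j=\alpha$ and $\theta g=\beta$. The
pushout of $i$ and $b$ is unique up to an isomorphism compatible with $g$ and $j$, and two pushout squares placed side
by side form a pushout \cite{Mac}.

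The two pushout conditions of \cite{DM} concern $B,C,X\in\C$. The class $\C$ has the \emph{strict AP} if, whenever $i$
and $b$ are embeddings, there is a pushout with $P\in\C$ in which $g$ and $j$ are embeddings. It has the \emph{strict
one-point homomorphism extension property} (strict 1PHEP) if, whenever $i$ is the inclusion into a one-point extension
and $b$ is surjective, there is a pushout with $P\in\C$ in which $j$ is an embedding and $g$ is surjective. For the
rest of this section $\C$ has both properties.

\begin{lemma}\label{attach}
Let $B\leq C$ be a one-point extension in $\C$, let $X\in\ol\C$, and let $b:B\to X$ be any homomorphism. Then the
inclusion $B\to C$ and $b$ have a pushout $P\in\ol\C$ with $X\leq P$. If $b$ is an embedding, then so is $g:C\to P$.
\end{lemma}

\begin{proof}
As in \cite{DM}, write $X$ as the union of a chain $X_0\leq X_1\leq\cdots$ in $\C$; we start with $X_0=b(B)$. The
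strict 1PHEP gives a pushout $P_0\geq X_0$ of $C\leftarrow B\to X_0$, and the strict AP gives successive pushouts
$P_{n+1}$ of $P_n\hookleftarrow X_n\hookrightarrow X_{n+1}$. Regard the $P_n$ as a chain, with union $P\in\ol\C$. The
embeddings $X_n\to P_n$ combine into an embedding $X\to P$. Homomorphisms $\alpha:X\to Q$ and $\beta:C\to Q$ with
$\alpha b=\beta|_B$ induce a unique homomorphism on $P_0$, then on each $P_n$ in turn, and so on $P$. Thus $P$ is the
pushout. If $b$ is an embedding, then $B\to X_0$ is an isomorphism, and hence so is $C\to P_0$.
\end{proof}

We say that $P$ arises from $X$ by \emph{attaching $C$ along $b$}. Suppose that $D$ is the union of a finite or
infinite chain $A=A_0\leq A_1\leq\cdots$ in $\ol\C$, where $A_{n+1}$ arises by attaching $C_n$ along
$b_n:B_n\to A_n$, with associated map $g_n:C_n\to A_{n+1}$. The definition of a pushout, applied at each step, is a
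recursion principle:
\begin{itemize}
\item[(R)] To specify a homomorphism $\theta:D\to Q$, where $Q\in\ol\C$, is to choose a homomorphism $\theta|_A$ and
then, for $n=0,1,\dots$, to choose as $\theta g_n$ any homomorphism $C_n\to Q$ extending the already determined map
$\theta b_n$.
\end{itemize}

Finally we recall $A^\star$. For every finitely generated $B\leq A$, choose representatives of the one-point
extensions of $B$ in $\C$ up to isomorphism over $B$. This gives a countable list of pairs $(B_i,C_i)$. Their
\emph{free sum} $A^\star\in\ol\C$ contains $A$ and a copy of each $C_i$ over $B_i$, and is characterized by the
following property: homomorphisms $\varphi:A\to Q$ and $\psi_i:C_i\to Q$, with $Q\in\ol\C$ and
$\psi_i|_{B_i}=\varphi|_{B_i}$ for all $i$, have a unique common extension $A^\star\to Q$. It exists by Lemma
\ref{attach} and (R), since we may attach the $C_i$ one after another along the inclusions $B_i\to A$.

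\section{The embedding theorem}

Parts (a) and (b) below together contain Theorem 2.1 of \cite{DM}, where (iii) is assumed for both.

\begin{theorem}\label{main}
Let $\C$ be a \Fr class, let $A\in\ol\C$, and consider the following conditions.
\begin{itemize}
\item[(i)] $\C$ has the strict AP.
\item[(ii)] $\C$ has the strict 1PHEP.
\item[(iii)] For each one-point extension $B\leq C$ in $\C$, the identity is the only automorphism of $C$ over $B$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] under \textup{(i)} and \textup{(ii)}, the monoid $\End(A)$ embeds into $\End(\Fl(\C))$;
\item[(b)] under \textup{(i)}--\textup{(iii)}, it also embeds into $\End(A^\star)$.
\end{itemize}
\end{theorem}

\begin{proof}
To embed $\End(A)$ into $\End(D)$, where $A\leq D$, it suffices to find a submonoid $M$ of $\End(D)$ in which every
$\varphi\in\End(A)$ has exactly one extension $\wh\varphi$. Indeed, $\wh\psi\wh\varphi$ and $\mathbf{1}_D$ are then the
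extensions in $M$ of $\psi\varphi$ and $\mathbf{1}_A$, and $\wh\varphi$ determines $\varphi$.

\smallskip

(a) Fix a countable set $E$ containing an isomorphic copy of every one-point extension $B\leq C$ in $\C$. A
\emph{problem} in $X\in\ol\C$ is a pair $(e,b)$, where $e=(B\leq C)\in E$ and $b:B\to X$ is a homomorphism. Since each
$B$ is finitely generated, $X$ has countably many problems, and a problem in the union of a chain is a problem in one
of its terms.

Starting from $A_0=A$, build a chain of attachments, with union $U$, in which every problem $(e,b)$ in $U$ is treated
\emph{exactly once}, by attaching $C$ along $b$. (Once $A_k$ is built, list the problems that first appear in it as
$t_{k,0},t_{k,1},\dots$. At each step treat a listed but untreated $t_{k,l}$ with $k+l$ least, and stop if there is
none.) The attachment made for $(e,b)$ provides a \emph{solution}
$$
s_e(b):C\to U,\qquad s_e(b)|_B=b.
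$$
By Lemma \ref{attach}, $s_e(b)$ is an embedding whenever $b$ is. Hence $U\cong\Fl(\C)$ by (F).

Let $M$ consist of those $\theta\in\End(U)$ for which
\begin{equation}\label{key}
\theta\, s_e(b)=s_e(\theta b)\quad\text{for every problem $(e,b)$ in $U$.}\tag{$*$}
\end{equation}
This is plainly a submonoid. As each problem was treated exactly once, \eqref{key} imposes exactly one equation at each
step of the chain. If $(e_n,b_n)$ was treated at step $n$, that equation is $\theta g_n=s_{e_n}(\theta b_n)$. Its
right-hand side is defined as soon as $\theta|_{A_n}$ is known, because $(e_n,\theta b_n)$ is a problem in $U$, and it
extends $\theta b_n$. So by (R) every $\varphi\in\End(A)$ has exactly one extension in $M$.

\smallskip

(b) Regard each $C_i$ as a substructure of $A^\star$. A \emph{cell} is one of the pairs $(B_i,C_i)$, or a pair $(B,B)$
with $B\leq A$ finitely generated. Call a homomorphism $\psi:C\to A^\star$ \emph{free} on the cell $(B,C)$ if
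$(\psi(B),\psi(C))$ is a cell and
$$
\xymatrix{C \ar[r]^-{\psi} & \psi(C)\\ B \ar@{^{(}->}[u] \ar[r]^-{\psi} & \psi(B) \ar@{^{(}->}[u]}
$$
is a pushout. Since pushout squares compose, the endomorphisms of $A^\star$ that are free on every cell form a
submonoid $M$.

For a cell $(B,C)$, every homomorphism $b:B\to A$ has exactly one free extension to $C$. This is clear if $C=B$.
Otherwise (ii) gives a pushout $P\in\C$ of $C\leftarrow B\to b(B)$ with $g:C\to P$ surjective, so $P$ is $b(B)$ or a
one-point extension of it. By the uniqueness of pushouts, the free extensions of $b$ are the maps $\iota g$, where
$(b(B),C')$ is a cell and $\iota:P\to C'$ is an isomorphism over $b(B)$. There is exactly one such cell by the choice
of representatives, and exactly one such $\iota$ by (iii).

An extension of $\varphi\in\End(A)$ to $A^\star$ therefore lies in $M$ if and only if it agrees on each $C_i$ with the
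free extension of $\varphi|_{B_i}$. By the defining property of $A^\star$, exactly one endomorphism does so.
\end{proof}

\section{Applications}

\subsection{The cases of distributive lattices and Boolean algebras}

Theorem \ref{main} applies to the graphs, posets, rational metric spaces and semilattices treated in \cite{DM}. Part
(a) also covers the two classes left open at the end of that paper, for which (iii) fails. The following consequence
can equally be drawn from \cite{KM}. Here $\Self(\aleph_0)$ is the full transformation monoid of a countably infinite
set, which contains every countable semigroup.

\begin{corollary}
$\Self(\aleph_0)$ embeds into the endomorphism monoids of the \Fr limit of the finite distributive lattices and of the
countable atomless Boolean algebra.
\end{corollary}

\begin{proof}
Both varieties are locally finite and have the AP and the congruence extension property \cite{Gr}; in the Boolean case
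$\C$ consists of the nontrivial finite algebras. Pushouts of finite algebras in either variety are finite, and the AP
gives (i). The pushout of $B\leq C$ along a surjection $b:B\to X$ is the quotient of $C$ by the congruence generated by
$\ker b$. Congruence extension shows that $X$ embeds into it, which gives (ii). Now apply Theorem \ref{main}(a) to the
free algebra on $\aleph_0$ generators, whose endomorphism monoid contains $\Self(\aleph_0)$.
\end{proof}

\subsection{The case of free sums without rigidity}

The method of part (a) removes (iii) from part (b) as well, unless $A$ is finitely generated.

\begin{proposition}
If $\C$ satisfies \textup{(i)} and \textup{(ii)} and $A\in\ol\C$ is not finitely generated, then $\End(A)$ embeds into
$\End(A^\star)$.
\end{proposition}

\begin{proof}
Form $K\geq A$ by treating each problem $(e,b)$ in $A$ infinitely often, with solutions $s_{e,k}(b)$, $k<\omega$. By
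(R), each $\varphi\in\End(A)$ has exactly one extension $\wh\varphi\in\End(K)$ satisfying
$\wh\varphi s_{e,k}(b)=s_{e,k}(\varphi b)$ for all $e,k,b$. Hence $\End(A)$ embeds into $\End(K)$, and it remains to
show that $K\cong A^\star$.

By (R), both $K$ and $A^\star$ are countable coproducts, in the category of objects of $\ol\C$ under $A$, of structures
arising from $A$ by a single attachment. Summands equal to $A$ may be discarded. Factoring $b$ through $b(B)$ shows
that every remaining summand is isomorphic over $A$ to some pushout $A\ast_{B_i}C_i\neq A$. Each of these occurs
infinitely often in $K$, so we need only show the same for $A^\star$.

There are infinitely many finitely generated $B'$ with $B_i\leq B'\leq A$. For each, let $C'=B'\ast_{B_i}C_i\in\C$.
This pushout is generated by $B'$ and $C_i$, since by the universal property its identity map factors through the
substructure they generate. Moreover $A\ast_{B'}C'\cong A\ast_{B_i}C_i$ over $A$, so $C'\neq B'$. Thus $C'$ is a
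one-point extension of $B'$, and every $B'$ contributes a copy of $A\ast_{B_i}C_i$ to $A^\star$.
\end{proof}

For finitely generated $A$, condition (iii) cannot be omitted from part (b). This is why that part needs an argument
of its own.

\begin{example}
Let $G$ be the quaternion group of order $8$ and let $H=G/Z(G)$. Let $X_n$ be the disjoint union of $H$ and $n$ copies
of $G$. Equip it with the left translations by elements of $G$, a unary predicate holding exactly on the copies of $G$,
and a unary operation $\pi$ which is the quotient map on each copy of $G$ and the identity on $H$. Taking structures to
be nonempty, let $\C$ consist of the structures isomorphic to some $X_n$, $n\geq 0$. An extension in $\C$ freely
adjoins $G$-orbits lying over $H$, and its pushout along any homomorphism adjoins the same number of orbits. So $\C$ is
a \Fr class satisfying (i) and (ii).

For $A=X_0$ we have $A^\star=X_1$. The endomorphisms of these two structures are the right translations, so
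$\End(A)\cong H$ and $\End(A^\star)\cong G$. As $H$ has three involutions and $G$ has only one, $\End(A)$ does not
embed into $\End(A^\star)$.
\end{example}

\end{document}
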